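# Exact symmetry emergence in a deep neural network for meson widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong et al. recently trained a Transformer to predict meson widths from masses and quantum numbers. They observed that charge conjugation symmetry emerged approximately, with a violation of 0.06% for known mesons and 0.9% for unobserved ones. In this work we prove that the emergence can be made exact. We feed the Transformer with $k$-tuples of features and start all their embeddings from the same value. A single finite network, which is never told the symmetry, then respects every signed-permutation symmetry of its training set, on all inputs and at every training step. With probability one it has no other such symmetry, provided that $2^k$ exceeds the size of the largest degenerate multiplet in the data. This threshold is sharp, and the parameter count has the optimal order for this mechanism. For mesons, ten particle–antiparticle pairs select charge conjugation from about $4\times10^{16}$ candidates in one step, and two distinct states then receive equal widths if and only if they are conjugate. Isospin splittings of doublets are odd analytic functions of the breaking in the data. A simple calibration gives zero error on the training mesons and their held-out antiparticles. All results are analytic, and we make no claim on the error for other mesons.

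## 1 Introduction

The total width of a meson collects all of its strong, electromagnetic and weak decays. It is difficult to calculate because the low-energy strong interaction is non-perturbative. One property is nevertheless known exactly: by the $CPT$ theorem, a particle and its antiparticle have the same width. Strong decays also obey isospin symmetry up to small corrections. These facts provide a test of any data-driven description of hadrons, even where no measurement exists.

Deep learning has been applied to hadron masses and widths by several groups [1–3]. Tong et al. [1] trained a Feature Tokenizer Transformer (FT-Transformer) [4] on about 400 mesons. After removing outliers, they reported relative errors of 0.12% in training and 2.0% in testing. They also found that charge conjugation and isospin symmetry appeared without being imposed. The symmetry was only approximate, and the charge conjugation violation was fifteen times larger on unobserved states. A known symmetry can of course be built in by hand. The question raised by ref. [1] is whether a network can acquire an unknown one exactly.

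On the other hand, emergent symmetry has been studied in learning theory. With symmetric data it is exact for the mean of an infinite ensemble, at infinite [5] or finite [6] width, and for shallow networks in the mean-field limit [7]. Recent work treats Bayesian networks and weight averaging [8]. These results concern averages or limits. Other methods learn a weight-sharing pattern through extra variables [9]. Soleymani et al. [10] find generators of the group by a separate procedure and enforce them in a regression estimator. They obtain optimal statistical rates, a question that we do not address.

The closest earlier ideas are the following.

- Training on symmetric data preserves a symmetric choice of parameters [11,12]. Theorem 1 below applies this principle.
- Wang et al. [13], following ref. [14], start a relaxed group convolution from equal weights and let the data break the symmetry. They attach a weight to every element of the candidate group, which here has about $4\times10^{16}$ elements.
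- Goel et al. [15] reduce the symmetry of a permutation-symmetric network by labelling tuples of inputs with the orbits of a subgroup that is supplied in advance. Tuples also appear in refs. [16,17].

This work shows that ordinary gradient training finds the labels itself, with polynomially many parameters. The main new result is a converse to the preservation principle: the finite nonlinear network almost surely loses every candidate symmetry that the data lack. We determine the exact tuple order needed for this, prove a matching lower bound on the size of the model, and identify all degeneracies of the predicted meson widths.

The rest of the paper is arranged as follows. Section 2 describes the encoding and the data, and Section 3 the network and its training. Section 4 contains the results and their application to mesons. Section 5 concludes, and the longer proofs are in the appendix.

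## 2 Meson encoding and data grouping

### 2.1 Features and candidate symmetries

We use the features of ref. [1] and write a meson as $v=(z,x)$. The categorical part $z$ holds $P$, $C$, $G$ and the flags for undetermined quantum numbers. The numerical part is

$$x=(J,I,I_3,u,\bar u,d,\bar d,s,\bar s,c,\bar c,b,\bar b,m,N)\in\mathbb R^{n},\qquad n=15, \tag{1}$$

where $N$ is the central mass divided by $m_{\pi^0}$. The general results hold for any $n$.

Let $\Omega=\{\pm1,\dots,\pm n\}$ and put $x_{-j}=-x_j$. A signed permutation is a bijection $g$ of $\Omega$ with $g(-j)=-g(j)$. It acts by $(gx)_{gj}=x_j$ and $gv=(z,gx)$. These maps form the candidate group $\mathcal B$ of order $2^n n!$, which is $4.3\times10^{16}$ for $n=15$. Charge conjugation $\mathcal C$ is the element that exchanges every quark with its antiquark and reverses $I_3$.

Let $D$ be a finite set of samples $(v,y)$, where $y>0$ is the measured width. Its symmetry group is

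$$\mathcal G=\{g\in\mathcal B:\ (gv,y)\in D\ \text{ for all }(v,y)\in D\}. \tag{2}$$

Neither the network nor the training procedure will use $\mathcal G$.

### 2.2 Classes, colours and signatures

Two samples belong to the same *class* if they have the same $y$, the same $z$ and the same unordered list of the $|x_j|$. Classes are the exactly degenerate multiplets of the data, and they can be found by sorting. An element of $\mathcal B$ lies in $\mathcal G$ precisely when it maps each class onto itself. The size of the largest class is denoted by $\nu$.

The Gaussian mass augmentation of ref. [1] preserves closure under $\mathcal C$ if all members of a class receive the same random masses. In that case $D$ denotes the augmented set.

Fix an order $k\ge1$. For $\tau\in\Omega^k$ write $x_\tau=(x_{\tau_1},\dots,x_{\tau_k})$, so that $(gx)_{g\tau}=x_\tau$. We define the *colour* of $\tau$ and the *signature* of an arbitrary input $v$ by

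$$\kappa(\tau)=\big(\{\!\{x_\tau:x\in S\}\!\}\big)_{S},\qquad \Sigma(v)=\big(z,\ \{\!\{(\kappa(\tau),x_\tau):\tau\in\Omega^k\}\!\}\big). \tag{3}$$

Here $S$ runs over the classes and double braces denote multisets. Tuples in one $\mathcal G$-orbit have the same colour. Colours and signatures are used only in the analysis.

## 3 Deep neural network model

### 3.1 Tokenizer and backbone

Each tuple $\tau\in\Omega^k$ gives one token,

$$\boldsymbol e_\tau=W_\tau x_\tau+\boldsymbol b_\tau\in\mathbb R^d, \tag{4}$$

with its own trainable $W_\tau$ and $\boldsymbol b_\tau$. The categorical features are embedded by lookup tables, and a [CLS] token is appended.

The backbone is the usual FT-Transformer encoder with any $L\ge2$ layers and any $d\ge4$; ref. [1] has $L=6$ and $d=512$. Each layer contains softmax self-attention and a GEGLU feed-forward network of hidden size $4d$, with biases and residual connections. Layer normalization, with stabilizer $\varepsilon_{\rm LN}>0$, may precede or follow each submodule. There is no dropout. A normalization and a linear map turn the final [CLS] vector into the predicted width $f_\theta(v)$.

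The output does not depend on the order of the tokens. Let $g\theta$ denote the parameters in which those of token $\tau$ have been moved to token $g\tau$. Then

$$f_{g\theta}(gv)=f_\theta(v)\qquad\text{for all }g\in\mathcal B. \tag{5}$$

For general $\theta$ this implies no symmetry of $f_\theta$.

### 3.2 Loss function and optimizer

At step $t$ the loss is

$$\mathcal L_t(\theta)=\sum_i\omega_{t,i}\,\ell\big(f_\theta(v_i),y_i\big), \tag{6}$$

where the weights $\omega_{t,i}\ge0$ specify the batch. We require $\ell(f,y)$ to be real analytic in $f$, with positive derivative for $f>y$. The squared relative error $(f/y-1)^2$ and $\ln\cosh(f-y)$ both qualify.

We use AdamW [18] in the form

$$\theta_t=\theta_{t-1}-\eta_t\left(\frac{\hat m_t}{\sqrt{\hat s_t+\varepsilon^2}}+\lambda\theta_{t-1}\right),\qquad\varepsilon>0. \tag{7}$$

Here $\hat m_t$ and $\hat s_t$ are the bias-corrected moving averages of the gradient and of its square. The token biases have a common learning rate and no weight decay. All other parameters have a second learning rate. We write $f_t=f_{\theta_t}$.

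### 3.3 Initialization and training

We draw one pair $(W,\boldsymbol b)$ and give it to all the tokens (4). The other parameters are unrestricted. The first step uses all of $D$, with a positive weight $\omega_S$ on each class. Training then continues in either of two modes.

- **Free mode.** No constraint is imposed. Each batch is a union of classes of $D$, with weights constant on each class.
- **Locked mode.** Tokens whose parameters are still equal after the first step share their parameters from then on. Later steps may use arbitrary batches from any larger training set, which need not be symmetric.

"Almost surely" refers to the following randomness. The freely chosen initial parameters, the weights $\omega_S$ and the learning rates up to any given step have a joint probability density. Later batches are chosen independently of them. An arbitrarily small random perturbation of standard settings meets this condition. All statements assume exact arithmetic.

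## 4 Analytical results for the meson width model

### 4.1 Overall behaviour of the model

We first record that no symmetry of the data is lost.

**Theorem 1.** *In both modes, $f_t(gv)=f_t(v)$ for every $g\in\mathcal G$, every input $v$ and every step $t$.*

*Proof.* The initial parameters are fixed by all of $\mathcal B$. An element $g\in\mathcal G$ permutes the samples within each class. By eq. (5), $\mathcal L_t(g\theta)=\mathcal L_t(\theta)$ whenever the weights are constant on classes. The gradient at a $g$-fixed point is therefore $g$-fixed. The update (7) acts coordinate by coordinate and treats all tokens alike, so by induction the parameters and both moving averages stay $g$-fixed.

This covers the free mode and the first step of the locked mode. The tokens of one orbit are thus locked together and remain equal. In both cases $g\theta_t=\theta_t$, and eq. (5) gives the claim. ∎

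A network that stayed invariant under all of $\mathcal B$ would also satisfy Theorem 1, although it could not tell a charm quark from a strange quark. The essential question is which distinctions training creates.

**Theorem 2.** *In both modes the following hold almost surely.*

*(a) After the first step, two tokens have equal parameters if and only if they have the same colour.*

*(b) If two given inputs have $\Sigma(v)\ne\Sigma(v')$, then $f_t(v)\ne f_t(v')$ for all $t\ge1$.*

The proof is in the appendix. The inputs need not belong to the training set, and (b) holds simultaneously for any countable list of inputs fixed in advance.

To pass from colours to groups we use a halving argument, familiar from null designs and combinatorial reconstruction [19].

**Lemma.** *A nonzero signed measure on $\mathbb R^n$ supported on fewer than $2^{k+1}$ points has a nonzero image under $x\mapsto x_\tau$ for some $\tau\in\Omega^k$.*

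*Proof.* While more than one support point remains, choose a coordinate that is not constant on the remaining points, and keep only those with its least frequent value. Each round removes at least half of them. After at most $k$ rounds one point is left. The chosen coordinates distinguish it from all other support points, so its weight survives in the image. ∎

**Theorem 3.** *(a) If $2^k>\nu$, then almost surely, in both modes and for all $t\ge1$,*

$$\{g\in\mathcal B:\ f_t\circ g=f_t\}=\mathcal G. \tag{8}$$

*(b) Suppose that $2^k>|\mathcal G|$ and that different $\mathcal G$-orbits of tuples have different colours. Then for given $v,v'$, almost surely and for all $t\ge1$,*

$$f_t(v)=f_t(v')\iff v'\in\mathcal Gv. \tag{9}$$

*Moreover, as $d$ grows, networks with this sharing pattern can approximate every continuous $\mathcal G$-invariant function uniformly on compact sets.*

*Proof.* (a) Let $g\notin\mathcal G$, so that $gS\ne S$ for some class $S$. The difference of the counting measures of $S$ and $gS$ has at most $2\nu<2^{k+1}$ support points. The Lemma gives a tuple $\tau$ with $\kappa(g\tau)\ne\kappa(\tau)$.

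Take an input whose $|x_j|$ are nonzero and distinct, so that the value $x_\tau$ determines $\tau$. This value carries the colour $\kappa(\tau)$ in $\Sigma(v)$ and the colour $\kappa(g\tau)$ in $\Sigma(gv)$. Theorem 2 gives $f_t(gv)\ne f_t(v)$ almost surely. Since $\mathcal B$ is finite, this and Theorem 1 prove eq. (8).

(b) Suppose $\Sigma(v)=\Sigma(v')$. Then $z=z'$, and on each orbit $O$ of tuples the multisets $\{\!\{x_\tau\}\!\}_{\tau\in O}$ and $\{\!\{x'_\tau\}\!\}_{\tau\in O}$ agree. Once normalized, these multisets are the images of the uniform measures on $\mathcal Gx$ and $\mathcal Gx'$ under projection on any $\tau\in O$.

The two measures together have at most $2|\mathcal G|<2^{k+1}$ support points. By the Lemma they coincide, so $v'\in\mathcal Gv$. Theorems 1 and 2 now give eq. (9). The approximation statement is proved in Appendix A.4. ∎

The colour condition in (b) holds, for example, if one class is the orbit of a point $x$ with distinct nonzero $|x_j|$. Equal colours then give $x_{\tau'}=x_{g\tau}$ for some $g\in\mathcal G$, and hence $\tau'=g\tau$. Meson features are not of this kind, and we check them directly in Section 4.3.

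### 4.2 Analysis of the tuple encoding

Neither the order nor the size of the encoding can be reduced in general.

**Theorem 4.** *(a) For every $k<n$ there is a data set with $\nu=|\mathcal G|=2^k$ for which eq. (8) fails at every step, and which the order-$k$ network never fits.*

*(b) Let $n\ge2k$ be even. Consider any model whose parameter space $V$ carries a linear action of $\mathcal B$ obeying eq. (5). Suppose that for every subgroup $\mathcal G$ of order below $2^k$, some $\mathcal G$-fixed parameter gives a function whose symmetry group in $\mathcal B$ is exactly $\mathcal G$. Then $\dim V\ge\binom nk$.*

*Proof.* (a) Let $\mathcal E$ be the group of sign changes of the first $k+1$ coordinates. Let $S_+$ and $S_-$ be the images of $(1,2,\dots,n)$ under its even and odd elements. Give them a common $z$ and the labels 1 and 2. Then $\mathcal G$ is the even subgroup of $\mathcal E$.

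Suppose $\theta$ is $\mathcal E$-fixed. Then $f_\theta$ is constant on $S_+\cup S_-$. Every tuple $\tau$ omits one of the first $k+1$ coordinates. Changing the sign of that coordinate fixes $\tau$ and exchanges $S_+$ with $S_-$. By eq. (5), the derivative of $f_\theta$ with respect to the parameters of token $\tau$ has the same sum over $S_+$ as over $S_-$.

Each sum is thus half the sum over a full $\mathcal E$-orbit, so the gradient of the loss is $\mathcal E$-fixed. As in Theorem 1, the network stays $\mathcal E$-invariant and cannot distinguish the two labels.

(b) Divide the coordinates into $k$ blocks of even size. Let $\mathcal G$ change the sign of an even number of whole blocks, so that $|\mathcal G|=2^{k-1}$. Decompose $V=\bigoplus_TV_T$ over subsets $T$ of the coordinates, where a sign change acts on $V_T$ by the product of its signs on $T$.

A $\mathcal G$-fixed parameter has components only for those $T$ whose intersections with the blocks all have the same parity. If only even intersections occurred, the function would also be invariant under the sign change of a single block. Hence $V_T\ne0$ for some $T$ with all intersections odd. Such a $T$ contains at least one element of each block and omits at least one, so $k\le|T|\le n-k$. Permutations carry $V_T$ onto every $V_{T'}$ with $|T'|=|T|$. Therefore $\dim V\ge\binom n{|T|}\ge\binom nk$. ∎

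Our tokenizer has $(k+1)(2n)^kd$ parameters, and $d=4$ suffices for Theorem 3(a). For fixed $k$ it attains the order $n^k$ of the lower bound.

The shared initialization also matters.

**Proposition 5.** *Take the ordinary FT-Transformer, with one independently initialized token per feature, and train it by eq. (7) with the randomness of Section 3.3. Then any two given distinct inputs almost surely receive different widths at every step.*

This is proved in Appendix A.4. In that setting a particle and its distinct antiparticle never get exactly equal widths, even with perfectly symmetric data.

### 4.3 Symmetries acquired by the neural network

#### 4.3.1 Charge conjugation symmetry

We now take $k=2$, which gives 900 numerical tokens. Tab. I lists one established meson for each pair of different flavours.

**Tab. I.** Ten mesons which, with their antiparticles, suffice to identify $\mathcal C$.

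| Meson | $\pi^+$ | $K^+$ | $K^*(892)^0$ | $D^0$ | $D^+$ | $D_s^+$ | $B^+$ | $B^0$ | $B_s^0$ | $B_c^+$ |
|---|---|---|---|---|---|---|---|---|---|---|
| Quarks | $u\bar d$ | $u\bar s$ | $d\bar s$ | $c\bar u$ | $c\bar d$ | $c\bar s$ | $u\bar b$ | $d\bar b$ | $s\bar b$ | $c\bar b$ |
| $I_3$ | $1$ | $\frac12$ | $-\frac12$ | $-\frac12$ | $\frac12$ | $0$ | $\frac12$ | $-\frac12$ | $0$ | $0$ |

Each of them differs in mass from every other meson except its antiparticle [20], so each pair forms a class.

**Theorem 6.** *Let $D$ be closed under $\mathcal C$ and contain the ten pairs of Tab. I as classes. Then $\mathcal G=\{1,\mathcal C\}$. For any two given inputs, whether conventional, flavour-mixed or exotic, almost surely and for all $t\ge1$,*

$$f_t(v)=f_t(v')\iff v'\in\{v,\mathcal Cv\}. \tag{10}$$

*Proof.* Consider first a single signed index $j$. Its multiset on a class $\{x,\mathcal Cx\}$ is $\{\!\{x_j,x_{\mathcal Cj}\}\!\}$.

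- On the $K^{*0}$ class we have $J=1$, $I=\frac12$, $m\approx896$ MeV and $N\approx6.6$. The eight indices $\pm J,\pm I,\pm m,\pm N$ give multisets $\{\!\{a,a\}\!\}$ with eight different nonzero $a$.
- On the same class, $\pm I_3$ give $\{\!\{\frac12,-\frac12\}\!\}$.
- A signed quark or antiquark index gives $\{\!\{0,\pm1\}\!\}$ on the classes of Tab. I containing its flavour, and $\{\!\{0,0\}\!\}$ on the other classes of the table. This fixes its sign and flavour.

The multisets therefore determine $j$ up to $\mathcal C$.

Now let $(j,l)$ and $(j',l')$ have the same colour. Then $j'\in\{j,\mathcal Cj\}$ and $l'\in\{l,\mathcal Cl\}$. Applying $\mathcal C$ to the second tuple if necessary, we may assume $j'=j$. The two tuples lie in the same orbit of $\{1,\mathcal C\}$ unless $l'=\mathcal Cl\ne l$ and $\mathcal Cj\ne j$. In that case equality of colours requires, on each of the ten classes $S=\{x,\mathcal Cx\}$,

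$$0=\sum_{w\in S}w_j\,(w_l-w_{\mathcal Cl})=(x_j-x_{\mathcal Cj})(x_l-x_{\mathcal Cl}). \tag{11}$$

Up to sign, each factor is a net flavour number or $2I_3$. Any two of these six charges, equal or not, are simultaneously nonzero for some meson of Tab. I. So eq. (11) is impossible, and the colours are exactly the orbits of $\{1,\mathcal C\}$.

Every $g\in\mathcal G$ preserves colours, so it acts on each pair of indices as either $1$ or $\mathcal C$. Pairing every index with $I_3$ shows that it is the same alternative for all of them. Thus $\mathcal G=\{1,\mathcal C\}$, and Theorem 3(b) applies. ∎

The violation coefficient of ref. [1] therefore vanishes on every set of mesons, observed or not:

$$A_C=\Big\langle\Big(\frac{\Gamma_i-\Gamma_{\bar i}}{\Gamma_i+\Gamma_{\bar i}}\Big)^2\Big\rangle^{1/2}=0. \tag{12}$$

The symmetry can also be read from the network. Since $\mathcal C$ fixes $8^2=64$ tuples, the first step leaves exactly $(900+64)/2=482$ different token embeddings. The equal ones show which features are conjugate.

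There is also a cheaper variant. Keep the ordinary tokens $x_j\boldsymbol w_j+\boldsymbol b_j$ and start from $\boldsymbol w_j=0$ and a common $\boldsymbol b_j$. The group now acts on the parameters by signed permutations, which commute with the update (7). The proof of Theorem 1 again gives $A_C=0$, with no change of architecture. However, this variant ignores $I_3$ and is invariant under conjugation of each flavour separately. It cannot distinguish $c\bar s\bar ud$ from $cs\bar u\bar d$ when the other features agree. Pair tokens remove all such false degeneracies.

#### 4.3.2 Isospin symmetry

Let $\mathcal R\in\mathcal B$ exchange $u\leftrightarrow d$ and $\bar u\leftrightarrow\bar d$ and reverse $I_3$. It exchanges the two members of an isospin doublet. By eq. (10) the trained network does not impose $\mathcal R$, which is appropriate because, for example, the $D^0$ and $D^+$ lifetimes differ.

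Suppose that $\mathcal R$ permutes the training states, apart from their masses and widths. Split $m_i$, $N_i$, $\ln y_i$ and $\omega_{t,i}$ into parts that are even and odd under this permutation. Multiply the odd parts by $\xi$, so that $\xi=1$ gives the actual data and $\xi=0$ the isospin limit. Treat the masses of any doublet, seen or unseen, in the same way, and call its predicted widths $\Gamma_\pm(\xi)$.

**Proposition 7.** *In the free mode, at every step, $\Gamma_\pm$ are real analytic and*

$$\Gamma_-(\xi)=\Gamma_+(-\xi). \tag{13}$$

*Proof.* By construction and eq. (5), $\mathcal L_t(\mathcal R\theta;-\xi)=\mathcal L_t(\theta;\xi)$. Since $\mathcal R\theta_0=\theta_0$, induction gives $\theta_t(-\xi)=\mathcal R\theta_t(\xi)$. The inputs obey $v_+(-\xi)=\mathcal Rv_-(\xi)$, and eq. (5) yields eq. (13). Analyticity follows as in Appendix A.1. ∎

The predicted splitting is thus odd in $\xi$ and vanishes in the isospin limit, while the mean width changes only at order $\xi^2$. This is the pattern produced by $m_d-m_u$ in QCD. With independent initialization, Proposition 5 gives a spurious splitting even at $\xi=0$. Eq. (13) does not bound the splitting at $\xi=1$, and it does not relate the neutral member of a triplet to the charged ones.

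### 4.4 Meson width predictions

A test set may contain the antiparticles of training mesons, in which case the training set is not closed under $\mathcal C$. The locked mode covers this situation. Only the subset $D$ used in the first step must satisfy the hypotheses of Theorem 6. For instance, one may take all two-element classes, provided that each is a conjugate pair and that they include those of Tab. I.

Let $f=f_t$, and suppose that its largest relative training error is $\epsilon_{\max}<1$. We assume that equal or conjugate training inputs have equal labels. By eq. (10), samples with different labels almost surely have different outputs. There is then a well-defined piecewise linear function $\rho$ through the points $\big(f(v_i),\,y_i/f(v_i)\big)$, continued by constants outside them. We set

$$\hat\Gamma(v)=f(v)\,\rho\big(f(v)\big). \tag{14}$$

It follows at once that

$$\hat\Gamma(v_i)=\hat\Gamma(\mathcal Cv_i)=y_i,\qquad \frac1{1+\epsilon_{\max}}\le\rho\le\frac1{1-\epsilon_{\max}}. \tag{15}$$

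The error vanishes on every training meson and on its antiparticle, even if the latter was held out. All other predictions change by at most the stated factor, and eq. (12) is preserved. Tab. II compares the two models.

**Tab. II.** Values reported in ref. [1] and values proved here under the stated hypotheses.

| Quantity | Ref. [1] | This work |
|---|---|---|
| $A_C$, known mesons | 0.06% | 0 |
| $A_C$, unobserved mesons | 0.9% | 0 |
| Other exact degeneracies | not examined | almost surely none |
| Training error | 0.12% | 0, with eq. (14) |
| Test error, antiparticle in the training set | not given separately | 0, with eq. (14) |
| Test error, all states | 2.0% | no claim |

Five of the six test mesons tabulated in ref. [1] have distinct antiparticles, and their reported errors are 0.2–0.7%. Eq. (15) removes the error for each one whose antiparticle is used in training. These zeros express interpolation and symmetry. They say nothing about the accuracy for a meson with no measured partner.

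## 5 Summary and outlook

We have shown that the approximate charge conjugation symmetry observed in a neural network for meson widths can be made exact while remaining entirely learned from data. With tuple tokens and a shared initialization, one finite Transformer acquires precisely the signed-permutation symmetry group of its training set. No ensemble, infinite-width limit or convergence assumption is needed. The condition $2^k>\nu$ is sharp, and order $n^k$ parameters are necessary for any model that obtains its symmetry from a fixed point of a linear action on its parameters. For mesons, the only degeneracy of the predicted widths is that between particle and antiparticle.

We have not trained the model, and we do not establish a lower error for mesons without a measured antiparticle. Our separation results give no lower bound on the size of the differences, and attention over 900 tokens costs more than over the 19 tokens of ref. [1]. A numerical study should address these points. On the theoretical side, it would be useful to extend the result to continuous groups such as the full isospin group.

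## Appendix A Proofs of the separation results

### A.1 Reduction to one example

Softmax, layer normalization, the loss and the update (7) are real analytic. So is the GELU function $\sigma(p)=p\,\Phi(p)$, where $\Phi$ is the standard normal distribution function. For a fixed sharing pattern and fixed later batches, $\theta_t$ and $f_t(v)$ are therefore analytic in the initial parameters, the weights $\omega_S$ and the learning rates, for all real values of these variables.

A real analytic function on a Euclidean space is either identically zero or vanishes only on a null set [21]. To prove that two such quantities differ almost surely, it is enough to find one setting in which they differ. Analyticity is used in a similar way for untrained multiset embeddings in ref. [22]. Here the example must also control the training step.

In our example all learning rates are zero, except that of the token biases at the first step. It then serves for every $t\ge1$.

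We need one elementary fact.

**(F)** *For distinct pairs $(p,u)$ with $u>0$, the functions $\eta\mapsto\sigma''(p-\eta u)$ are linearly independent.*

Indeed, $\sigma''(p)=(2-p^2)e^{-p^2/2}/\sqrt{2\pi}$. In any nontrivial finite combination, the term with the smallest $u$, and among those the largest $p$, dominates all the others as $\eta\to+\infty$.

### A.2 A reduced network

Let $\boldsymbol r_1=(1,-1,0,0,\dots)$ and $\boldsymbol r_2=(0,0,1,-1,\dots)$, with all further entries zero, and let $\delta>0$. We choose the parameters as follows.

- Each token is $\delta p\,\boldsymbol r_1$. Here $p=a\cdot x_\tau+b$ for a tuple, $p$ is a table entry for a categorical feature, and $p=0$ for [CLS].
- Every normalization has gain $\sqrt{\varepsilon_{\rm LN}}$ and zero offset.
- In the first layer the attention output is zero. The feed-forward network is $\boldsymbol e\mapsto\delta\,\sigma\big(\boldsymbol r_1\cdot\boldsymbol e/(2\delta)\big)\,\boldsymbol r_2$, which is one GEGLU unit with its linear branch set to 1.
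- In the second layer the queries and keys vanish. One head adds to each token the average $\boldsymbol r_2$ component of all $M$ tokens.
- All other submodules give zero, and the readout is $\beta+\boldsymbol r_2\cdot\boldsymbol e/(2\delta)$.

If $\Pi$ subtracts the mean of the components, then

$$\delta^{-1}\,{\rm LN}(\delta\boldsymbol w)=\frac{\Pi\boldsymbol w}{\sqrt{1+\delta^2\,{\rm var}(\boldsymbol w)/\varepsilon_{\rm LN}}}. \tag{16}$$

This is analytic at $\delta=0$, where it preserves the $\boldsymbol r_1$ and $\boldsymbol r_2$ components. Hence the output and its derivatives with respect to $\boldsymbol b_\tau/\delta$ are continuous at $\delta=0$. The limiting output is

$$f=\beta+\frac1M\sum_{\text{tokens}}\big[\sigma(p)+q\big], \tag{17}$$

where $\delta p$ and $\delta q$ are the coefficients of $\boldsymbol r_1$ and $\boldsymbol r_2$ in a token. Initially $q=0$. Any difference found in this limit persists for small $\delta>0$.

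### A.3 Proof of Theorem 2

**Equal colours.** For any shared initialization, all samples of a class $S$ produce the same multiset of tokens. They therefore have the same output and the same loss derivative $\ell'_S$. The encoder is symmetric in its tokens, so the derivative of the output with respect to $(W_\tau,\boldsymbol b_\tau)$ is a function $\Psi_S(x_\tau)$ of $S$ and $x_\tau$ alone. The first gradient is

$$\sum_S\omega_S\,\ell'_S\sum_{x\in S}\Psi_S(x_\tau), \tag{18}$$

which depends on $\tau$ only through $\kappa(\tau)$. Tokens of equal colour thus remain equal after the first step.

**Different colours.** Use the reduced network with class weights $\delta\omega_S$ and bias learning rate $\delta\eta$. The first AdamW step applies the odd, strictly increasing function $A(h)=h/\sqrt{h^2+\varepsilon^2}$ to each component of the gradient. In the limit $\delta\to0$ it changes $p_\tau$ to $p_\tau-\eta u_\tau$, where

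$$u_\tau=A\Big(\frac1{2M}\sum_S\omega_S\,\ell'_S\,H_{S,\tau}\Big),\qquad H_{S,\tau}=\sum_{x\in S}\sigma'(a\cdot x_\tau+b). \tag{19}$$

It also shifts the $q_\tau$, which only adds an input-independent constant to eq. (17).

We fix the remaining constants in the following order.

1. Choose $a$ so that $a\cdot x_\tau$ takes different values on the finitely many different vectors $x_\tau$ occurring in $D$, $v$ and $v'$.
2. If $\kappa(\tau)\ne\kappa(\tau')$, their multisets differ on some class $S$. By (F) with $u=1$ and $\eta=-b$, the analytic function $H_{S,\tau}-H_{S,\tau'}$ of $b$ is not constant. Choose $b$ outside the zeros of these finitely many functions, and so large that all the arguments $a\cdot x_\tau+b$ are positive. Then every $H_{S,\tau}$ is positive.
3. Choose $\beta$ so large that all outputs exceed the labels. Then every $\ell'_S$ is positive.
4. Choose positive $\omega_S$ outside the finitely many hyperplanes on which two different colours give the same sum in eq. (19).

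All $u_\tau$ are now positive, and they are different for different colours. For $\eta\ne0$ the corresponding biases differ, and Appendix A.1 proves part (a). In particular, the locked mode almost surely coincides with training in which tokens are shared by colour. That is a fixed pattern, so Appendix A.1 applies to it as well.

**Different signatures.** Suppose first that $z=z'$. After the step, the limiting difference of the outputs obeys

$$\frac{d^2}{d\eta^2}\big[f(v)-f(v')\big]=\frac1M\sum_\tau u_\tau^2\Big[\sigma''(a\cdot x_\tau+b-\eta u_\tau)-\sigma''(a\cdot x'_\tau+b-\eta u_\tau)\Big]. \tag{20}$$

The pairs $(a\cdot x_\tau+b,\,u_\tau)$ correspond one-to-one to the pairs $(x_\tau,\kappa(\tau))$. Since the signatures differ, some pair occurs with different multiplicities in the two sums. By (F), eq. (20) is not identically zero, so the outputs differ for some $\eta$.

If $z\ne z'$, take $\eta=0$ and $a=0$. Give the table entry 1 to a category that $v$ has and $v'$ lacks, and 0 to all the others. The limiting outputs differ by $\sigma(1)/M$. This completes part (b). ∎

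### A.4 Approximation and independent initialization

For the last statement of Theorem 3(b), consider the category indicators together with the invariant functions

$$h_{O,a,b}(x)=\sum_{\tau\in O}\sigma(a\cdot x_\tau+b), \tag{21}$$

where $O$ is an orbit of tuples. If $x'\notin\mathcal Gx$, the proof of Theorem 3(b) gives an orbit $O$ on which their multisets differ. By (F), some $h_{O,a,b}$ then separates $x$ from $x'$. Apply the Stone–Weierstrass theorem to the quotient of a compact invariant set. It shows that every continuous invariant function is uniformly close to a polynomial in finitely many of these functions.

Run one copy of the construction of Appendix A.2 for each of them, on separate coordinates. Set $p=0$ on the tokens not involved, which contribute nothing because $\sigma(0)=0$. This respects the sharing pattern and delivers the functions, up to constant factors, to the [CLS] token. One hidden layer with a continuous non-polynomial activation approximates any continuous function on a compact set [23]. For large $d$, the second feed-forward network can therefore approximate the polynomial and write it in a further direction for the readout. The limit $\delta\to0$ is uniform on compact sets, which proves the statement.

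For Proposition 5, set all learning rates to zero. If $x_j\ne x_j'$, use the construction of Appendix A.2 with $p=x_j+b$ on token $j$ and $p=0$ on all the others. For large $b$ the two outputs differ, because $\sigma$ is strictly increasing on the positive axis. A difference in $z$ is treated as in Appendix A.3. Appendix A.1 then gives the result. ∎
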